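\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\AGr}{A\text{-}\mathrm{Gr}}
\newcommand{\AMod}{A\text{-}\mathrm{Mod}}
\newcommand{\Qcoh}{\mathit{Qcoh}}

\begin{document}
\title{Torsion quotients and categories with no flat objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estrada and Saor\'in proved that zero is the only flat object in many quotient categories of graded modules, among them $\Qcoh(\mathbf P^n(R))$ for any commutative ring $R$ and any $n>0$. We give a short proof, based on the observation that a flat object of such a quotient, regarded as a module, has no nonzero torsion quotient. We obtain their theorems on graded rings, projective schemes and quivers with relations, each with fewer hypotheses.
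\end{abstract}

\section{Introduction}

Purity and flatness can be defined without a tensor product (see \cite{S,CB}). An object $X$ of a Grothendieck category is \emph{finitely presented} if $\Hom(X,?)$ preserves direct limits. The category is \emph{locally finitely presented} if it has a set of finitely presented generators, and then all its objects are direct limits of finitely presented ones \cite[Theorem 1.11]{AR}. An epimorphism $M\to F$ is \emph{pure} if every morphism from a finitely presented object to $F$ lifts to $M$. The object $F$ is \emph{flat} if all epimorphisms onto it are pure. For sheaves one says \emph{categorical flat}, to avoid confusion with flatness of the stalks; the two notions are compared in \cite{EEO}.

Estrada and Saor\'in \cite{ES} discovered that many familiar categories have no flat object other than zero. Their proof has three stages. They establish a criterion for categories with a \emph{densely stratified} set of generators, they give conditions under which a quotient category has such a set, and they describe the image of the section functor by a d\'evissage of torsion modules \cite[Propositions 2.2 and 2.5, Lemma 3.1]{ES}.

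The purpose of this note is to reach their theorems by an argument in the manner of Nakayama's lemma. We show that a flat object of the quotient category, regarded as a module $F$, has no nonzero torsion quotient (proposition \ref{prop.key}). In the graded case every $F/F_{>m}$ is torsion, and so $F=0$. No ordering of the generators is involved, and no morphisms between them have to be computed. The d\'evissage is replaced by a single exact sequence (lemma \ref{lem.closed}).

Our first statement (theorem \ref{teor.graded}) is \cite[Theorem 1.1]{ES}, where it is also assumed that $A_{\geq n}$ is finitely generated for large $n$.

\begin{teor}
Let $A$ be a positively graded ring whose left ideal $A_{\geq1}$ is finitely presented, and let $\TT$ be the class of virtually finitely graded modules, with torsion radical $t$. Then $\AGr/\TT$ is locally finitely presented. If $\Ext^1_A(A_0,A/t(A))=0$, its only flat object is zero.
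\end{teor}

The geometric version (theorem \ref{teor.proj}) is \cite[Theorem 1.2]{ES} without the requirement that $A_{\geq1}$ be finitely presented. It applies to projective spaces by corollary \ref{cor.proj}.

\begin{teor}
Let $A$ be a commutative positively graded ring, generated over $A_0$ by finitely many elements of degree one, and let $I$ be the ideal of elements killed by a power of $A_{\geq1}$. If $\Ext^1_A(A_0,A/I)=0$, then every categorical flat object of $\Qcoh(\Proj A)$ is zero.
\end{teor}

The third statement (theorem \ref{teor.quiver}; the notation is explained in Section \ref{sec.quiver}) contains \cite[Theorem 1.3]{ES}, as we check in remark \ref{rem.compare}. The quiver need not be connected, downward directed or narrow, and the relations need not be homogeneous.

\begin{teor}
Let $A=B\oplus J$ be the algebra of a quiver with relations in which finitely many arrows end at each vertex, and let $\TT$ be its class of torsion modules, with torsion radical $t$.
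\begin{enumerate}
\item If $t(A)=0$ and the paths starting at any given vertex have bounded length, then $\TT$ is a locally finitely presented Grothendieck category whose only flat object is zero.
\item The same is true of $\AMod/\TT$ if finitely many relations end at each vertex, the paths between any two given vertices have bounded length, and $\Ext^1_A(Be_i,Ae_j/t(A)e_j)=0$ for all $i,j$.
\end{enumerate}
\end{teor}

Some ingredients are not new. Testing flatness on an epimorphism from a well chosen coproduct of generators is the idea behind \cite[Proposition 2.2]{ES}, and our proof of assertion 1 above is an adaptation of the one in \cite{ES}. The first assertion of proposition \ref{prop.key} is folklore (see \cite[Proposition 2.4]{ES}). Lemma \ref{lem.closed} is a form of the classical description of closed modules (cf.\ \cite[Chapter IX]{Sten} and \cite[Lemma 3.1]{ES}). Modules without torsion quotients also appear in the work of Cort\'es-Izurdiaga \cite{CI} and of Martini, Parra, Saor\'in and Virili \cite{MPSV} on the opposite question of when there are enough flat objects. No result of \cite{ES}, \cite{CI} or \cite{MPSV} is used in our proofs.

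\section{Flat objects of a localization and their torsion quotients}

In this section $\G$ is a Grothendieck category with a set of finitely presented projective generators $P_i$. We fix a \emph{localization} of $\G$, that is, an exact functor $q:\G\to\CC$ to a Grothendieck category, having a fully faithful right adjoint $\iota$. The objects killed by $q$ are called \emph{torsion}. They form a hereditary torsion class $\TT$, meaning a class closed under subobjects, quotients, extensions and coproducts. Every such class arises in this way, with $\CC=\G/\TT$ \cite[Chapter III]{Gabriel}. We write $t(M)$ for the largest torsion subobject of $M$.

We identify $\CC$ with the essential image of $\iota$, whose objects are called \emph{closed}. Three facts follow at once from the definition.
\begin{enumerate}
\item[(a)] If $T$ is torsion and $Y$ is closed, then $\Hom_\G(T,Y)=\Hom_\CC(qT,Y)=0$.
\item[(b)] The unit $\mu_M:M\to\iota qM$ has torsion kernel and cokernel, since $q(\mu_M)$ is invertible.
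\item[(c)] A morphism of closed objects whose cokernel in $\G$ is torsion is an epimorphism in $\CC$, since $q$ is exact and $q\iota\cong1$.
\end{enumerate}
The localization is of \emph{finite type} if direct limits in $\G$ of closed objects are closed.

\begin{prop}\label{prop.key}
If the localization is of finite type, then $\CC$ is locally finitely presented. If, moreover, all the objects $P_i/t(P_i)$ are closed, then a flat object of $\CC$ has no nonzero torsion quotient in $\G$.
\end{prop}

\begin{proof}
Direct limits in $\CC$ are computed in $\G$, and $\Hom_\CC(qP_i,Y)=\Hom_\G(P_i,Y)$ for closed $Y$. Hence the $qP_i$ are finitely presented generators of $\CC$.

Let $F$ be flat in $\CC$, and let $N$ be a subobject of $F$ in $\G$ with $F/N$ torsion. By (a), every morphism $P_i\to N$ kills $t(P_i)$. So $N$ is the image of a morphism $p:P\to F$, where $P$ is a coproduct in $\G$ of objects $P_i/t(P_i)$. This coproduct is closed, being the direct limit of its finite subsums. By (c), $p$ is an epimorphism in $\CC$, and therefore a pure one. Thus every morphism $qP_i\to F$, and hence every morphism $P_i\to F$, factors through $p$. Since the $P_i$ generate $\G$, we get $N=F$.
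\end{proof}

Both hypotheses can be checked with the following lemma.

\begin{lema}\label{lem.closed}
Let $S_i=P_i/J_i$ be torsion quotients of the $P_i$ such that every nonzero torsion object receives a nonzero morphism from some $S_i$. Then an object $Y$ is closed if, and only if,
\[
\Hom_\G(S_i,Y)=0=\Ext^1_\G(S_i,Y)\quad\text{for all }i.
\]
If all the $J_i$ are finitely presented, the localization is of finite type.
\end{lema}

\begin{proof}
The two groups are the kernel and the cokernel of the restriction map
\[
\Hom_\G(P_i,Y)\longrightarrow\Hom_\G(J_i,Y).
\]
This map is bijective for closed $Y$, because $qJ_i\to qP_i$ is invertible. Conversely, suppose that the groups vanish. The torsion object $\Ker\mu_Y\subseteq Y$ receives no nonzero morphism from any $S_i$, so it is zero. The same then holds for $\Coker\mu_Y$, by the exact sequence
\[
0=\Hom_\G(S_i,\iota qY)\longrightarrow\Hom_\G(S_i,\Coker\mu_Y)\longrightarrow\Ext^1_\G(S_i,Y)=0.
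\]
So $Y$ is closed. Finally, if $J_i$ is finitely presented, bijectivity of the restriction map passes to direct limits in $Y$.
\end{proof}

\section{Graded modules modulo virtually finitely graded ones}

Let $A=\bigoplus_{n\geq0}A_n$ be a graded ring, put $J=A_{\geq1}$, and regard $A_0$ as the module $A/J$. The shifts $A[n]$ are finitely presented projective generators of the category $\AGr$ of $\mathbb Z$-graded left modules. We denote by $\TT$ the class of \emph{virtually finitely graded} modules, those in which each homogeneous element is killed by some $A_{\geq n}$. We first check that the quotient category makes sense.

\begin{lema}\label{lem.torsion}
If $J$ is finitely generated as a left ideal, then $\TT$ is a hereditary torsion class. It consists of the graded modules in which each element is killed by a power of $J$.
\end{lema}

\begin{proof}
Choose finitely many homogeneous generators of $J$, of degrees at most $d$. Their products of length $m$ generate the left ideal $J^m$, and $A_{\geq md}\subseteq J^m\subseteq A_{\geq m}$ by induction on $m$. This gives the description of $\TT$. Closure under subobjects, quotients and coproducts is clear. For extensions, suppose that $J^mx$ lies in a submodule belonging to $\TT$. Being finitely generated, it is killed by some $J^l$, and so $J^{l+m}x=0$.
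\end{proof}

\begin{teor}\label{teor.graded}
Suppose that $J$ is finitely presented as a left ideal. Then $\AGr/\TT$ is locally finitely presented. If $\Ext^1_A(A_0,A/t(A))=0$, its only flat object is zero.
\end{teor}

\begin{proof}
A nonzero torsion module has a nonzero homogeneous element killed by $J$: take one of top degree in a nonzero cyclic graded submodule. So lemma \ref{lem.closed} applies to the quotients $A_0[n]=A[n]/J[n]$. As the $J[n]$ are finitely presented, the localization is of finite type, and $\AGr/\TT$ is locally finitely presented by proposition \ref{prop.key}.

Put $\bar A=A/t(A)$ and assume that $\Ext^1_A(A_0,\bar A)=0$. Then $\Ext^1_{\AGr}(A_0[m],\bar A[n])=0$ for all $m,n$, because the degree zero part of an ungraded splitting is a graded splitting. Since $\bar A$ is torsion-free, lemma \ref{lem.closed} shows that every $\bar A[n]$ is closed. By proposition \ref{prop.key}, a flat object $F$ has no nonzero torsion quotient in $\AGr$. But $F/F_{>m}$ is torsion for every integer $m$. Hence $F_m=0$ for every $m$.
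\end{proof}

\section{Categorical flat sheaves on projective schemes}

Now let $A$ be commutative and generated as an $A_0$-algebra by $x_0,\dots,x_n\in A_1$, and put $X=\Proj A$. We use Serre's theorem in the following form \cite[2.5.4, 2.6.5 and 2.7.5]{EGA}: the functor $M\mapsto\widetilde M$ from $\AGr$ to $\Qcoh(X)$ is exact, it has the right adjoint $\Gamma_*(\mathcal F)=\bigoplus_{m\in\mathbb Z}\Gamma(X,\mathcal F(m))$, and the counit is invertible. In other words, sheafification is a localization of $\AGr$.

\begin{teor}\label{teor.proj}
Let $I=t(A)$ be the ideal of elements killed by a power of $A_{\geq1}$. If $\Ext^1_A(A_0,A/I)=0$, then every categorical flat object of $\Qcoh(X)$ is zero.
\end{teor}

\begin{proof}
We have $\widetilde M=0$ exactly when $(M_{x_s})_0=0$ for all $s$. As $x_s$ has degree one, this means that $M_{x_s}=0$ for all $s$, that is, $M\in\TT$. Thus sheafification is a localization with torsion class $\TT$.

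On $\Qcoh(X)$, the functor $\Gamma(X,?)$ is the kernel of a map between finite sums of the functors of sections over the affine open sets $D_+(x_s)$ and $D_+(x_rx_s)$. So $\Gamma_*$ preserves direct limits, and the localization is of finite type. This was the only use of the finite presentation of $J$ in the proof of theorem \ref{teor.graded}, and the rest of that proof applies unchanged.
\end{proof}

The examples in \cite[Corollaries 4.5 and 4.6]{ES} can be treated together.

\begin{cor}\label{cor.proj}
If $A_{\geq1}$ contains an $A$-regular sequence $x,y$, then every categorical flat object of $\Qcoh(X)$ is zero. This applies to $X=\mathbf P^n(R)$, for any commutative ring $R$ and any $n>0$. It also applies if $A$ is a Noetherian domain, integrally closed or Cohen--Macaulay, in which $A_{\geq1}$ has height at least two.
\end{cor}

\begin{proof}
Since $x$ is not a zero divisor, $I=0$. Let $f:J\to A$ be $A$-linear. From $yf(x)=xf(y)$ we get $f(x)=xa$ for some $a\in A$. For $b\in J$ we then have $xf(b)=bf(x)=xba$, so $f(b)=ba$. Thus $f$ extends to $A$, and $\Ext^1_A(A_0,A)=0$.

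For $A=R[x_0,\dots,x_n]$ take the sequence $x_0,x_1$. In the Noetherian cases $A$ satisfies Serre's condition $S_2$, so an ideal of height at least two contains a regular sequence of length two.
\end{proof}

\section{Torsion modules and modules modulo torsion over a quiver algebra}\label{sec.quiver}

Let $R$ be a commutative ring and $Q$ a quiver in which finitely many arrows end at each vertex. A path $p$ from $i=o(p)$ to $j$ is an element of $e_iRQe_j$, and we write $i\preceq j$ if such a path exists, possibly of length zero. Let $\rho$ be a set of relations, each an $R$-linear combination of paths of length at least two with a common origin and a common terminus. The algebra $A=RQ/\langle\rho\rangle$ decomposes as $B\oplus J$, where $B=\bigoplus_iRe_i$ and $J$ is the ideal generated by the arrows. We regard $Be_i$ as the module $Ae_i/Je_i$. The category $\AMod$ of left modules $M=\bigoplus_ie_iM$ has the finitely presented projective generators $Ae_i$.

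Here $\TT$ is the class of \emph{torsion} modules, those in which each element is killed by a power of $J$. The left ideal $J^me_i$ is generated by the finitely many paths of length $m$ ending at $i$. Hence $J^mx$ is finitely generated for every element $x$ of a module, and $\TT$ is a hereditary torsion class as in lemma \ref{lem.torsion}.

\begin{lema}\label{lem.fp}
If the set $\rho_i$ of relations ending at $i$ is finite, then $Je_i$ is finitely presented.
\end{lema}

\begin{proof}
Let $\alpha$ range over the arrows ending at $i$. Removing the last arrow of a path identifies $RQ_{\geq1}e_i$ with $\bigoplus_\alpha RQe_{o(\alpha)}$. The submodule $\langle\rho\rangle e_i$ is spanned by products $prp'$, with $r\in\rho$ and $p,p'$ paths. Separating those in which $p'$ has positive length, we find
\[
\langle\rho\rangle e_i=\sum_\alpha\langle\rho\rangle\alpha+\sum_{r\in\rho_i}RQ\,r.
\]
So $Je_i$ is the quotient of $\bigoplus_\alpha Ae_{o(\alpha)}$ by the submodule generated by the image of $\rho_i$.
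\end{proof}

\begin{teor}\label{teor.quiver}
With the above notation, the following assertions hold.
\begin{enumerate}
\item If $t(A)=0$ and the paths starting at any given vertex have bounded length, then $\TT$ is a locally finitely presented Grothendieck category whose only flat object is zero.
\item The same is true of $\AMod/\TT$ if all the $\rho_i$ are finite, the paths between any two given vertices have bounded length, and $\Ext^1_A(Be_i,Ae_j/t(A)e_j)=0$ for all $i,j$.
\end{enumerate}
\end{teor}

\begin{proof}
1) Kernels and colimits in $\TT$ are computed in $\AMod$, and the modules $Ae_j/J^ne_j$ are finitely presented generators of $\TT$. So $\TT$ is a locally finitely presented Grothendieck category.

Let $F$ be flat in $\TT$, take $x\in e_iF$, and choose $k>0$ with $J^kx=0$. Let $p_1,\dots,p_r$ be the paths of length $k$ ending at $i$. By hypothesis, there is an $m$ such that $e_{o(p_s)}J^m=0$ for all $s$. Write $F$ as a quotient of a direct sum of modules $Ae_j/J^ne_j$, with varying $j$ and $n\geq m$. The morphism $Ae_i/J^ke_i\to F$ defined by $x$ lifts to this sum. Each component of the lifting is right multiplication by some $a\in e_iAe_j$ with
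\[
p_sa\in e_{o(p_s)}J^n=0\quad\text{for all }s.
\]
Thus $J^ka=0$, and $a\in t(A)=0$. The lifting is zero, and so $x=0$.

2) A nonzero torsion module $T$ has a nonzero element killed by $J$, and hence one lying in some $e_iT$. So lemma \ref{lem.closed} applies to the quotients $Be_i=Ae_i/Je_i$. Together with lemma \ref{lem.fp}, it shows that the localization is of finite type and that the modules $Ae_j/t(Ae_j)=Ae_j/t(A)e_j$ are closed. By proposition \ref{prop.key}, it remains to see that every nonzero module $F$ has a nonzero torsion quotient.

Choose $i$ with $e_iF\neq0$ and put $N=\bigoplus_{k:\,i\not\preceq k}e_kF$. This is a proper submodule of $F$, since a path from $l$ to $k$ maps $e_kF$ to $e_lF$, and $i\preceq l$ would imply $i\preceq k$. Given a vertex $j$, let $m$ exceed the lengths of all paths from $i$ to $j$. A path $p$ of length $m$ ending at $j$ then has $i\not\preceq o(p)$. Hence $J^me_jF\subseteq N$, and $F/N$ is torsion.
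\end{proof}

\begin{rem}\label{rem.compare}
The hypotheses of \cite[Theorem 1.3]{ES} imply ours. There $Q$ is locally finite, the $\rho_i$ are finite, and there are no oriented cycles, so the vertices along a path are distinct. In assertion 1 the set $\{j:i\preceq j\}$ is assumed finite, which bounds the lengths of the paths starting at $i$. In assertion 2 the quiver is assumed narrow, meaning that $\{k:k\preceq j,\ k\not\preceq i\}$ is finite whenever $i\preceq j$. This set contains every vertex but the first of any path from $i$ to $j$, so these paths have bounded length.
\end{rem}

\end{document}
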